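# Exact constants for honest confidence bands under monotonicity and convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact first-order constants of honest confidence bands for a monotone or convex function in the white noise model, in every dimension. We treat three criteria: the distance from the truth at a typical point, the largest distance from the truth, and the largest width. One band is optimal for all three. Its pointwise constant is smaller than those of Dümbgen (2003) and of Datta, Mukherjee and Sen (2024), by a factor $2^{2/(d+2)}$ for monotone functions and at least $2^{4/(d+4)}$ for convex functions. The improvement is new also for $d=1$.

## 1. Setting and previous results

We observe $dY(t)=\sqrt n\,f(t)\,dt+dW(t)$ on $\Omega=(0,1)^d$, where $W$ is a Brownian sheet. Fix $\beta\in\{1,2\}$. A real Borel function *has the shape* if it is coordinatewise nondecreasing ($\beta=1$) or convex ($\beta=2$). Let $\mathcal F$ be the class of bounded functions on $\Omega$ with the shape. A band $\ell\le u$, jointly measurable in $(Y,t)$, is *honest* if
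$$\mathbb P_g(\ell\le g\le u\text{ on }\Omega)\ge1-\alpha\qquad\text{for all }g\in\mathcal F.$$

Put
$$p=2\beta+d,\qquad \gamma=\frac{2\beta}p,\qquad \rho_n=\Big(\frac{\log(en)}n\Big)^{\beta/p},\qquad\kappa=\Big(\frac{2d}p\Big)^{\beta/p}.$$
We measure a band by its normalized excesses
$$e^+=(u-f)/\rho_n,\qquad e^-=(f-\ell)/\rho_n.$$

Let $q_t$ be the term of degree $\beta$ in the Taylor expansion of $f$ at $t$. Define $L$, $q$ and $\xi^\pm$ as follows.

* For $\beta=1$: $L(t)=(\prod_i\partial_if(t))^{1/p}$, $q(x)=\sum_ix_i$, $\xi^+=(1-q)_+\mathbf 1_{\{x\ge0\}}$, and $\xi^-(x)=\xi^+(-x)$.
* For $\beta=2$: $L(t)=(\det\nabla^2f(t))^{1/p}$, $q(x)=|x|^2/2$, $\xi^+=(1-q)_+$, and $\xi^-(x)=\frac12(|x|-r_d)(|x|-2/r_d)\mathbf 1_{\{|x|\le r_d\}}$, where $r_d^2=2(d+3)/(d+1)$.

With $\|\cdot\|$ the $L^2(\mathbb R^d)$ norm, set
$$\omega^\pm=\|\xi^\pm\|^{-\gamma},\qquad\Delta^\pm=\kappa\,\omega^\pm.$$

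To my knowledge, the best previous results are the following. They concern a fixed $f\in\mathcal F$ of class $C^\beta$.

* **Dümbgen [1, Theorems 4.2 and 4.3], $d=1$.** On any interval, every honest band has $\sup e^\pm\ge\Delta^\pm\max L-o(1)$ with probability at least $1-\alpha-o(1)$. His multiscale band has $e^\pm(t)\le\Delta^\pm L(t)+o_P(1)$ at each fixed $t$. Its uniform bound is larger by the factor $2^\gamma$.
* **Datta, Mukherjee and Sen [2, Theorems 7 and 8], all $d$.** They extend the lower bound and the pointwise upper bound. For convex $f$ the latter requires the Hessian $H$ at $t$ to be diagonal. Otherwise their bound is larger by the factor $(d^d\prod_iH_{ii}/\det H)^{1/p}$, which is unbounded in $H$.

In both papers the lower bound concerns a supremum, while the upper bound with the same constant concerns a single point. So the exact constant was not determined for either criterion.

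## 2. New results

Define $s:[0,1]\to[0,1]$ by
$$s(0)=1,\qquad s(c)=\sqrt{\tfrac12-c^2}\quad(0<c\le\tfrac12),\qquad s(c)=1-c\quad(\tfrac12\le c\le1).$$
This function is strictly decreasing and upper semicontinuous, and $s(c)\le1-c$. On $(0,1]$ it is a reparametrization of the sparse detection boundary of Ingster [3] and Donoho and Jin [4].

For a polynomial $P$, let $\mathcal A(P)$ be the set of everywhere defined $h\in L^2(\mathbb R^d)$ such that $P+h$ has the shape. Call a pair $(h^+,h^-)$ *compatible* if
$$\|h^\pm\|\le1,\qquad\|h^+-h^-\|\le s(\|h^+\|)+s(\|h^-\|).\tag{1}$$
Put
$$w=\sup\{h^+(0)-h^-(0):\ h^\pm\in\mathcal A(q)\text{ compatible}\},\qquad\Delta^*=\kappa w.$$

**Theorem 1 (attainment).** There is a band, honest for every $n$ and depending only on $(Y,n,d,\beta,\alpha)$, with the following properties. If $f\in\mathcal F$ is $C^\beta$ near a compact set $K\subset\Omega$, then:

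* (a) $e^\pm(t)\le2^{-\gamma}\Delta^\pm L(t)+o_P(1)$ for every $t\in K$;
* (b) $\sup_K(e^\pm-\Delta^\pm L)\le o_P(1)$;
* (c) $\sup_K(e^++e^--\Delta^*L)\le o_P(1)$.

For an arbitrary $f\in\mathcal F$:

* (d) $e^\pm(t)\le\Delta^\pm L(t)+o_P(1)$ at every $t$ where $f$ has a Taylor expansion of order $\beta$.

The Hessian need not be diagonal, and $L$ may vanish.

**Theorem 2 (optimality).** Let $f\in\mathcal F$ be $C^\beta$ near a compact set $K\subset\Omega$ with nonempty interior, and let $L>0$ on $K$. For every sequence of honest bands and every $\varepsilon>0$, each of the following events has $\mathbb P_f$-probability at least $1-\alpha-o(1)$:

* (a) both inequalities $e^\pm(t)\ge2^{-\gamma}\Delta^\pm L(t)-\varepsilon$ hold for all $t\in K$ outside a set of Lebesgue measure at most $\varepsilon$;
* (b) $\sup_K(e^\pm-\Delta^\pm L)\ge-\varepsilon$, for either fixed sign;
* (c) $\sup_K(e^++e^--\Delta^*L)\ge-\varepsilon$.

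Theorem 2(b) is the lower bound of [1, 2]. Parts (a) and (c) are new.

**Proposition 3.** For monotone functions,
$$\Delta^*=2^{(d+1)/(d+2)}\Delta^+.$$
For convex functions,
$$\max\{\Delta^+,\Delta^-,2^{-\gamma}(\Delta^++\Delta^-)\}\le\Delta^*<\Delta^++\Delta^-.$$

So the constant for the *largest* width of the new band is strictly below the earlier constant for the width at a *single* point.

The coverage probability of the band in Theorem 1 tends to one, so Theorem 2 applies to it with arbitrarily small $\alpha$. On a cube $K$ as in Theorem 2, it therefore satisfies
$$\frac1{\rho_n}\int_K(u-\ell)\to2^{-\gamma}(\Delta^++\Delta^-)\int_KL,\qquad\frac1{\rho_n}\sup_K(u-\ell)\to\Delta^*\max_KL$$
in probability. No honest band has a smaller limit in either case.

For a monotone function with $d=1$, the constants in units of $(f'(t)\log n/n)^{1/3}$ are:

| Criterion | Upper bound from [1] | Exact constant |
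|---|---|---|
| Width at a typical point | $2^{4/3}\approx2.52$ | $2^{2/3}\approx1.59$ |
| Largest one-sided excess | $2$ | $2^{1/3}\approx1.26$ |
| Largest width | $4$ | $2$ |

The gain has a simple source. Many large local perturbations of a smooth $f$ would be visible in the data, and a few such perturbations need only a small multiplicity correction.

**Scope.** As in [1, 2], coverage is uniform and nonasymptotic, while the width statements are asymptotic for fixed $f$. For convex functions, $\Delta^*$ is characterized by a variational problem that I have not solved in closed form. The band of Theorem 1 is defined by test inversion, and Section 7 gives a closed-form band satisfying (a) and (b). Intersecting either band with that of [2], each at level $\alpha/2$, also retains all the adaptive rates proved in [2].

## 3. The local extremal problems

For $a>0$ put $\xi_a^\pm=a\,\xi^\pm(a^{-1/\beta}\,\cdot)$. Then $\xi^\pm_a(0)=a$, and $\|\xi_a^\pm\|=c$ when $a=c^\gamma\omega^\pm$. The kernels, and the following bias inequality, come from [1, 2]:
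$$\pm\langle G-G(0),\xi_a^\pm\rangle\ge0\qquad\text{whenever $G$ has the shape.}\tag{2}$$
Moreover, $G=q\pm\xi_a^\pm$ has the shape and gives equality.

To verify this, take $a=1$ by scaling. For $\beta=1$, the kernel $\xi^\pm$ is nonnegative and supported in $\{\pm x\ge0\}$, which gives (2). For $\beta=2$ and $\xi^+$, use Jensen's inequality. In these cases $q\pm\xi^\pm$ has the shape and is constant on the support of the kernel.

For $\beta=2$, the radial profile of $\xi^-$ changes sign once, from positive to negative, and $\int_0^{r_d}\xi^-(r)r^d\,dr=0$. Since $(G(rv)-G(0))/r$ is nondecreasing in $r$, each ray contributes a nonpositive amount to the inner product. On the support of the kernel,
$$q-\xi^-=\tfrac12(r_d+2/r_d)|x|-1.$$
This gives equality in (2). It also shows that $q-\xi^-$ is convex, because the radial slope is at most $r_d$.

Subtracting the equality case from (2) with $G=q+h$ gives
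$$\pm\langle h,\xi_a^\pm\rangle\ge\|\xi_a^\pm\|^2+(\pm h(0)-a)\int\xi_a^\pm\qquad(h\in\mathcal A(q)).\tag{3}$$
Taking $h=0$ shows that $\int\xi_a^\pm>0$.

When $L=L(t)>0$, put $B=\operatorname{diag}(\nabla f(t))/L$ for $\beta=1$, and $B=(\nabla^2f(t)/L)^{1/2}$ for $\beta=2$. Then $q_t=L\,q(B\,\cdot)$ and $\det B=L^2$. Hence
$$S_th=L\,h(B\,\cdot)$$
is an $L^2$ isometry that maps $\mathcal A(cq)$ onto $\mathcal A(cq_t)$ for every $c>0$.

**Lemma 4.** For $x\in\mathbb R^d$ and $h\in\mathcal A(q_t)$,
$$\pm h(x)\le\|h\|^\gamma\omega^\pm L(t).$$
For compatible $h^\pm\in\mathcal A(q_t)$, we have $h^+(x)-h^-(x)\le wL(t)$.

*Proof.* The set $\mathcal A(q_t)$ is translation invariant, so take $x=0$. If $h\in\mathcal A(q)$ and $\|h\|\le c$, then (3) with $a=c^\gamma\omega^\pm$ and Cauchy–Schwarz give $\pm h(0)\le a$. In particular $w\le\omega^++\omega^-$. If $L(t)>0$, both claims follow by applying $S_t$. If $L(t)=0$, use $\mathcal A(q_t)\subset\mathcal A(q_t+\varepsilon q)$ and let $\varepsilon\downarrow0$. ∎

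**Proof of Proposition 3.** Let $\beta=1$ and $a=2^{-1/p}\omega^+$. The functions $\xi_a^+$ and $\xi_a^-$ are orthogonal, each with squared norm $1/2$. For a compatible pair,
$$\begin{aligned}\langle h^+,\xi_a^+\rangle-\langle h^-,\xi_a^-\rangle&=\tfrac12\langle h^++h^-,\xi_a^+-\xi_a^-\rangle+\tfrac12\langle h^+-h^-,\xi_a^++\xi_a^-\rangle\\&\le\tfrac12\big(\|h^+\|+\|h^-\|+\|h^+-h^-\|\big)\le1.\end{aligned}$$
Adding the two inequalities (3) now gives $h^+(0)-h^-(0)\le2a$.

For equality, set $h^\pm=\xi_a^+-\xi_a^-$ away from the origin and $h^\pm(0)=\pm a$. Away from the origin, $q+h^\pm$ equals $\max(q,a)$ on $\{x\ge0\}$, equals $\min(q,-a)$ on $\{x\le0\}$, and equals $q$ elsewhere. So both functions $q+h^\pm$ are monotone. Also $\|h^\pm\|=1$ and $\|h^+-h^-\|=0$. Thus $w=2a$.

Let $\beta=2$. The lower bounds come from the pairs $(\xi^+_a,-\xi^-_{a'})$ with norms $(1,0)$, $(0,1)$ and $(\frac12,\frac12)$, where $\xi_0^\pm=0$.

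Suppose that $w=\omega^++\omega^-$. Along a maximizing sequence, (3) with $a=\omega^\pm$ forces $\pm h^\pm\to\xi^\pm_{\omega^\pm}$ in $L^2$. Since $s(1)=0$, (1) then gives $\xi^+_{\omega^+}=-\xi^-_{\omega^-}$. This is impossible, because both kernels have positive integral. ∎

We will use the standard *interior estimate* [5, §6.3]: a convex function on a ball is bounded and Lipschitz on the concentric ball of half the radius, with bounds depending only on the radius, the dimension and its $L^1$ norm.

**Lemma 5.** The supremum $w$ is approached by pairs of bounded, compactly supported functions that satisfy (1) strictly and lie in $\mathcal A((1-\eta)q)$ for some $\eta>0$.

*Proof.* Multiplying a compatible pair by a function with values in $[0,1]$ preserves (1), since $s$ is decreasing. Multiplying by a constant in $(0,1)$ makes (1) strict. For $\beta=1$, multiply the extremal pair above by $1-\eta$.

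Let $\beta=2$ and $h\in\mathcal A(q)$. Apply the interior estimate to $h+q(\cdot-y)$ on the unit ball about each $y$. It shows that $h$ and $\nabla h$ are bounded on $\mathbb R^d$.

Take a smooth, compactly supported $\chi$ with $0\le\chi\le1$ and $\chi(0)=1$, and put $\chi_R=\chi(\cdot/R)$. Since $\nabla^2h\succeq-I$ as a distribution,
$$\nabla^2(\chi_Rh)\succeq-(1+C/R)I\qquad(R\ge1).$$
Hence $(1-2\eta)\chi_Rh\in\mathcal A((1-\eta)q)$ for large $R$. Apply this to both members of a nearly optimal pair, with $\eta$ small. ∎

## 4. A confidence set for many Gaussian vectors

From now on,
$$\lambda^2=\frac{2d}p\log(en),\qquad N=e^{\lambda^2/2},\qquad b=(\lambda^2/n)^{1/p}.$$
Then $b^\beta=\kappa\rho_n$ and $b^{-d}=N^{1-o(1)}$. Also $b^{-d}\le N$, since $\lambda^2\ge2/5>1/e$. Write $\phi$ and $\bar\Phi$ for the standard normal density and upper tail.

Let $X_j=\theta_j+Z_j$ for $j\in J$, where $1\le|J|\le N$ and the $Z_j$ are independent standard Gaussian vectors in a Euclidean space $E$.

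Let $H_k$ be the monic Hermite polynomials. For $Z\sim\mathcal N(0,1)$ they satisfy $\mathbb EH_k(\mu+Z)=\mu^k$, and $|H_k(x)|\le\sqrt{k!}\,e^{x^2/4}$ by [6]. Define
$$T_k(x)=\frac{H_k(x)}{\sqrt{k!}}\mathbf 1_{\{|x|\le\lambda\}},\qquad m_k(\mu)=\mathbb ET_k(\mu+Z),\qquad m_k^*(\mu)=\mathbb ET_k(\mu+Z)^2.$$
Fix a $(1/\lambda)$-net $\mathcal V$ of the unit sphere of $E$ with $|\mathcal V|\le(1+2\lambda)^{\dim E}$. For a candidate $\vartheta\in E^J$ put
$$R_j=\#\{i:\|\vartheta_i\|\ge\|\vartheta_j\|\}.$$

For $\delta\in(0,1)$, let $\mathcal S(X;\delta)$ be the set of $\vartheta$ that pass three tests.

**(T1)** For all $j$,
$$\|X_j-\vartheta_j\|\le\sqrt{\dim E}+\sqrt{2\log\big(R_j\log(eN)/\delta\big)}.$$

**(T2)**
$$\sum_j\bar\Phi\big(\max_i\|X_i\|-\|\vartheta_j\|\big)\le\log(1/\delta).$$

**(T3)** For all $v\in\mathcal V$ and all even $k\in[2,\lambda^2]$,
$$\Big(\sum_j\big[T_k(\langle v,X_j\rangle)-m_k(\langle v,\vartheta_j\rangle)\big]\Big)^2\le\frac{\lambda^2|\mathcal V|}\delta\sum_jm_k^*(\langle v,\vartheta_j\rangle).$$

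Acceptance regions that depend on ranks appear in Benjamini and Stark [7]. Hermite polynomials are a standard tool for estimating functionals of Gaussian means; see Cai and Low [8].

**Lemma 6.** For every $\theta$, $\mathbb P_\theta(\theta\in\mathcal S(X;\delta))\ge1-3\delta$.

*Proof.* We show that each test fails with probability at most $\delta$.

For (T1), use $\mathbb P(\|Z_j\|>\sqrt{\dim E}+x)\le e^{-x^2/2}$ and $\sum_j1/R_j\le\log(eN)$.

For (T2), let $F(y)=\sum_j\bar\Phi(y-\|\theta_j\|)$, which is continuous and decreasing. Projecting $X_j$ on the direction of $\theta_j$ gives $\mathbb P(\max_j\|X_j\|\le y)\le e^{-F(y)}$. Apply this where $F(y)=\log(1/\delta)$. If there is no such $y$, the test cannot fail.

For (T3), use Chebyshev's inequality and a union bound. ∎

If $E$ is fixed and $\log(1/\delta)=o(\lambda^2)$, then (T1) gives
$$\max_j\|X_j-\vartheta_j\|\le(1+o(1))\lambda\qquad\text{for all }\vartheta\in\mathcal S(X;\delta).\tag{4}$$
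The next lemma improves (4) whenever some small vector is accepted. It is deterministic.

**Lemma 7.** Fix $E$, and let $n\to\infty$ along a subsequence with $\log(1/\delta)=o(\lambda^2)$. Let $X,\theta,\vartheta$ and $j\in J$ depend on $n$. Suppose that $\theta,\vartheta\in\mathcal S(X;\delta)$ and $\max_i\|\theta_i\|=o(\lambda)$. If $X_j/\lambda\to z$ and $\vartheta_j/\lambda\to y$, then
$$\|y\|\le1\qquad\text{and}\qquad\|z-y\|\le s(\|y\|).$$

*Proof.* By (4) for $\theta$, we have $\max_i\|X_i\|\le(1+o(1))\lambda$. Thus $\|z\|\le1$, which settles the case $y=0$. Let $c=\|y\|>0$.

Since $\bar\Phi(x)\ge\phi(x+1)$ for $x\ge0$, (T2) implies
$$\sum_i\exp\big(-\tfrac12(\lambda-\|\vartheta_i\|)_+^2\big)\le N^{o(1)}.\tag{5}$$
The same bound holds for $\theta$. By (5), $R_j\le N^{(1-c)_+^2+o(1)}$, so (T1) gives $\|z-y\|\le(1-c)_+$. This excludes $c>1$, since then $y=z$. It also proves the lemma for $c\ge1/2$.

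Now let $0<c'<c<1/2$, and choose an even $k\sim c'^2\lambda^2$. We claim that
$$m_k^*(\mu)\le2\lambda N\phi(\lambda-|\mu|),\qquad\Big|m_k(\mu)-\frac{\mu^k}{\sqrt{k!}}\mathbf 1_{\{|\mu|\le\lambda/2\}}\Big|\le2\sqrt{\pi N}\,\phi(\lambda-|\mu|).\tag{6}$$

By symmetry take $\mu\ge0$. The first bound holds because $e^{x^2/2}\phi(x-\mu)$ is nondecreasing in $x$.

For the second, note that $e^{x^2/4}\phi(x-\mu)$ is proportional to $e^{-(x-2\mu)^2/4}$. Its integral over the half-line from $\lambda$ pointing away from $2\mu$ is therefore at most $\sqrt\pi$ times its value at $\lambda$. If $\mu\le\lambda/2$, this bounds each of the two tails removed by the truncation. If $\mu>\lambda/2$, it bounds $|m_k(\mu)|$. This proves (6).

Fix $v\in\mathcal V$ and put $\mu_i=\langle v,\vartheta_i\rangle$. By (5), $\sum_i\phi(\lambda-|\mu_i|)\le N^{o(1)}$. So (T3) and (6) give, uniformly in $v$,
$$\Big|\sum_iT_k(\langle v,X_i\rangle)-\sum_{i:|\mu_i|\le\lambda/2}\frac{\mu_i^k}{\sqrt{k!}}\Big|\le N^{1/2+o(1)}.$$
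The same bound holds with $\theta$ in place of $\vartheta$. For $\theta$, the second sum is at most $N(o(\lambda))^k/\sqrt{k!}$, which tends to zero. Subtracting the two bounds,
$$\sum_{i:|\mu_i|\le\lambda/2}\frac{\mu_i^k}{\sqrt{k!}}\le N^{1/2+o(1)}.$$

Stirling's formula gives $(c'\lambda)^k/\sqrt{k!}=N^{c'^2+o(1)}$. Since $k$ is even, at most $N^{1/2-c'^2+o(1)}$ indices have $c'\lambda\le|\mu_i|\le\lambda/2$. By (5), at most $N^{1/4+o(1)}$ indices have $|\mu_i|>\lambda/2$.

For large $n$, every $i$ counted by $R_j$ satisfies $\langle v,\vartheta_i\rangle\ge c'\lambda$ for some $v\in\mathcal V$. As $|\mathcal V|=N^{o(1)}$, we obtain $R_j\le N^{1/2-c'^2+o(1)}$. Apply (T1) and let $c'\uparrow c$. ∎

## 5. Proof of Theorem 1

### The band

We intersect a confidence region with $\mathcal F$ and take its envelope, as in Davies, Kovac and Meise [9].

For an integer $M\ge1$ let $C_M=[-M,M]^d$. Define three spaces of functions supported on $C_M$:

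* $P_M$ consists of the polynomials of degree at most $\beta$;
* $V_M$ is spanned by $P_M$ and the indicators of the grid cells of side $1/M$;
* $E_M$ is the orthogonal complement of $P_M$ in $V_M$.

Write $\Pi$ for orthogonal projection. As $M\to\infty$, $\Pi_{V_M}\to I$ strongly on $L^2(\mathbb R^d)$. Also $\Pi_{P_M}\to0$ strongly, because $P_M$ has an orthonormal basis of fixed size with sup norms $O(M^{-d/2})$. Hence
$$\Pi_{E_M}\to I\quad\text{strongly}.\tag{7}$$

For $j\in b\mathbb Z^d$ write $g^{[j]}(x)=b^{-\beta}g(j+bx)$. If the block $j+bC_M$ lies in $\Omega$ and $E\in\{V_M,E_M\}$, define $X_j^E\in E$ by
$$\langle X_j^E,\varphi\rangle=b^{-d/2}\int\varphi\big((t-j)/b\big)\,dY(t),\qquad\varphi\in E.$$
Since $nb^p=\lambda^2$,
$$X_j^E=\lambda\Pi_Ef^{[j]}+Z_j^E.$$
Here $Z_j^E$ is standard Gaussian in $E$, and nonoverlapping blocks have independent noise.

Enumerate all quadruples $(Q,M,E,\nu)$, where $Q\subset\Omega$ is a closed cube with rational vertices, $E\in\{V_M,E_M\}$, and $\nu\in\{0,\dots,2M-1\}^d$. For the $i$-th quadruple put
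$$J=\{j\in b(\nu+2M\mathbb Z^d):j+bC_M\subset Q\},\qquad\delta_i=\frac{\alpha\,2^{-i}}{3\log(en)}.$$
Then $|J|\le N$. Let $\mathcal C_n$ be the set of $g\in\mathcal F$ such that
$$(\lambda\Pi_Eg^{[j]})_{j\in J}\in\mathcal S\big((X_j^E)_{j\in J};\delta_i\big)$$
for all $i\le n$ with $J\ne\emptyset$. Define
$$\ell(t)=\inf_{g\in\mathcal C_n}g(t),\qquad u(t)=\sup_{g\in\mathcal C_n}g(t),$$
and set both to zero if $\mathcal C_n$ is empty. By Lemma 6,
$$\mathbb P_f(f\in\mathcal C_n)\ge1-\alpha/\log(en)\qquad(f\in\mathcal F).$$
So the band is honest, and its coverage tends to one.

### A selection lemma

**Lemma 8.** Let $G_n$ have the shape on cubes that exhaust $\mathbb R^d$. Suppose that the integral of $G_n$ over each fixed unit lattice cube is bounded in $n$, and let $x_n\to x$. Then there is a $G$ with the shape on $\mathbb R^d$ such that, along a subsequence, $G_n\to G$ in $L^2_{\rm loc}$ and $G_n(x_n)\to G(x)$.

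*Proof.* In the convex case, Jensen's inequality bounds $G_n$ from above at the centres of the unit cubes, and hence on compact sets. So $G_n$ is bounded in $L^1_{\rm loc}$. The interior estimate and the Arzelà–Ascoli theorem finish the proof.

In the monotone case, the values on a unit cube lie between the averages over its two diagonal neighbours. So $G_n$ is locally bounded. Pass to a subsequence that converges at all rational points and has $G_n(x_n)\to y$.

Let $\underline G(z)$ be the supremum of the limits at rational points $r<z$. Let $\overline G(z)$ be their infimum over rational $r>z$. Here the inequalities are strict in every coordinate. These two monotone functions enclose all limit points of $G_n(z_n)$ whenever $z_n\to z$.

Since $\overline G(z)\le\underline G(z')$ for $z<z'$, they agree at all but countably many points of each line parallel to $(1,\dots,1)$. So they agree almost everywhere. Take $G=\max(\underline G,\min(y,\overline G))$ and use dominated convergence. ∎

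The same selection argument, applied to uniformly bounded subsets of $\mathcal F$, gives measurability of the band. Only finitely many linear functionals of $g$ and $Y$ are involved, and the acceptance regions are $\sigma$-compact. Hence the sets $\{(X,t):g(t)>y\text{ for some }g\in\mathcal C_n\}$ are $\sigma$-compact, and likewise with $g(t)<y$.

### The bounds

Let $j(t)$ be a nearest point of $b\mathbb Z^d$ to $t$. Call $t$ *typical* if
$$\|Z_{j(t)}^{V_M}\|^2\le2^M\lambda\dim V_M$$
for every $M$ with $j(t)+bC_M\subset\Omega$. By Markov's inequality, each fixed $t$ is typical with probability at least $1-1/\lambda$.

We prove (b) and (c), with deterministic $o(1)$ terms, on the event $\{f\in\mathcal C_n\}$. For (a) and (d) we also require the fixed point $t$ to be typical.

Suppose that one of these bounds fails. Then along a subsequence there are outcomes in the stated event, points $t_n\to t$, and functions $g_n^\pm\in\mathcal C_n$ whose values at $t_n$ violate the bound by a fixed amount. In (a) and (d), $t_n=t$. Put
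$$j_n=j(t_n),\qquad x_n=(t_n-j_n)/b,\qquad h_n^\pm=(g_n^\pm-f)^{[j_n]}.$$
We may assume that $x_n\to x$. Note that
$$(g_n^\pm-f)(t_n)/\rho_n=\kappa\,h_n^\pm(x_n).\tag{8}$$

**Step 1: passage to the limit.** Choose a rational cube $Q$ with $t$ in its interior. For fixed $M$ and $E$, and for large $n$, the point $j_n$ is used by one of the finitely many quadruples $(Q,M,E,\nu)$. Applying (4) to $f$ and to $g_n^\pm$ gives
$$\limsup_n\|\Pi_{V_M}h_n^\pm\|\le2\qquad\text{for every }M.$$

By Taylor expansion, $f^{[j_n]}=\pi_n+q_t+o(1)$ locally uniformly, where $\pi_n$ is a polynomial of degree less than $\beta$. So Lemma 8 applies to $(g_n^\pm)^{[j_n]}-\pi_n$. Along a subsequence,
$$h_n^\pm\to h^\pm\ \text{in }L^2_{\rm loc},\qquad h_n^\pm(x_n)\to h^\pm(x),$$
where $q_t+h^\pm$ has the shape.

We have $\|\Pi_{V_M}h^\pm\|\le2$ for all $M$. Testing against step approximations of continuous, compactly supported functions gives $\|h^\pm\|\le2$. Thus $h^\pm\in\mathcal A(q_t)$.

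**Step 2: part (d).** Typicality gives $Z_{j_n}^{V_M}/\lambda\to0$ for each $M$. So the constant $2$ in Step 1 improves to $1$. Lemma 4 and (8) contradict the assumed violation.

**Step 3: parts (b) and (c).** Choose $Q$ inside the region where $f$ is $C^\beta$. The space $E_M$ is orthogonal to polynomials of degree at most $\beta$, and the derivatives of order $\beta$ are uniformly continuous on $Q$. Hence
$$\max_{j\in J}\|\Pi_{E_M}f^{[j]}\|\to0.$$

Lemma 7 therefore applies with $E=E_M$. For any limit point $z_M$ of the bounded sequence $X_{j_n}^{E_M}/\lambda$, it gives
$$\|\Pi_{E_M}h^\pm\|\le1,\qquad\|z_M-\Pi_{E_M}h^\pm\|\le s(\|\Pi_{E_M}h^\pm\|).\tag{9}$$
By the triangle inequality, the projected pair is compatible. By (7) and the upper semicontinuity of $s$, the pair $(h^+,h^-)$ is compatible too. Lemma 4 gives
$$\pm\kappa h^\pm(x)\le\Delta^\pm L(t),\qquad\kappa\big(h^+(x)-h^-(x)\big)\le\Delta^*L(t).$$
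Since $L$ is continuous on $K$, this and (8) contradict the assumed violation.

**Step 4: part (a).** Typicality gives $z_M=0$ in (9). Since $s(c)\le1-c$, it follows that $\|\Pi_{E_M}h^\pm\|\le1/2$ for all $M$. So $\|h^\pm\|\le1/2$, and Lemma 4 gives $\pm\kappa h^\pm(x)\le2^{-\gamma}\Delta^\pm L(t)$. This is again a contradiction. ∎

## 6. Proof of Theorem 2

The lower bounds in [1, 2] add one bump to $f$ at an unknown location. We add as many bumps as can remain undetected, and then bound the posterior coverage.

Fix $M$, a finite set $\mathcal H$ of bounded Borel functions with compact support in the interior of $C_M$, and $z\in L^2(C_M)$. Assume that
$$\|h\|<1\quad\text{and}\quad\|z-h\|<s(\|h\|)\qquad(h\in\mathcal H).\tag{10}$$
Let $J\subset2Mb\mathbb Z^d$ be a deterministic set of *sites* with $|J|\asymp b^{-d}$, whose blocks $j+bC_M$ lie in $\Omega$. Put $h_j(t)=b^\beta h((t-j)/b)$.

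Call $h\in\mathcal H$ *allowed* at $j$ if $f+h_j\in\mathcal F$. Call $j$ *missed* if, for some allowed $h$, the band fails to contain $f+h_j$ somewhere in block $j$.

**Lemma 9.** For honest bands,
$$\limsup_n\mathbb P_f(\text{all sites are missed})\le\alpha.$$
If $z=0$, then for every $\varepsilon>0$,
$$\limsup_n\mathbb P_f(\text{at least }\varepsilon|J|\text{ sites are missed})\le\alpha.$$

*Proof.* Choose $\sigma_h$ with $\|z-h\|<\sigma_h<s(\|h\|)$, and put $\pi_h=N^{\sigma_h^2-1}$, which tends to zero. Independently at each site $j$, choose each allowed label $h$ with probability $\pi_h$, and otherwise choose no label. Add the chosen functions $h_j$ to $f$, and call the result $g$.

Near each point, $g$ agrees with a member of $\mathcal F$. Monotonicity and convexity are local properties on $\Omega$, so $g\in\mathcal F$. Let $\bar{\mathbb P}$ be the marginal law of $Y$ under this prior.

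Define $Z_j$ like $X_j^E$ in Section 5, using $dY-\sqrt nf\,dt$ in place of $dY$ and $E=\operatorname{span}(\mathcal H\cup\{z\})$. Under $\mathbb P_f$ these are independent standard Gaussian vectors. The Cameron–Martin formula gives
$$\frac{d\bar{\mathbb P}}{d\mathbb P_f}=\prod_j(1+U_j),\qquad U_j=\sum_{h\text{ allowed at }j}\pi_h(\Lambda_{jh}-1),\qquad\Lambda_{jh}=e^{\lambda\langle Z_j,h\rangle-\lambda^2\|h\|^2/2}.$$

*The mixture is undetectable.* This is the calculation behind the boundary in [3, 4]. Terms with $\|h\|=0$ vanish. For $c=\|h\|>0$ put $r=r_h=\min(2,1/c)\in(1,2]$. Then
$$\mathbb E_f|\pi_h(\Lambda_{jh}-1)|^r\le2N^{r(\sigma_h^2-1)+r(r-1)c^2}=o(1/N),$$
because $\sigma_h^2<s(c)^2=1-1/r-(r-1)c^2$. Also
$$(\sqrt{1+U_j}-1)^2\le\min(U_j^2,|U_j|)\le|\mathcal H|^2\sum_{h:\|h\|>0}|\pi_h(\Lambda_{jh}-1)|^{r_h}.$$
Squared Hellinger distance is subadditive over products, and $|J|\le N$. Hence $\|\bar{\mathbb P}-\mathbb P_f\|_{\rm TV}\to0$.

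*Posterior probabilities.* By (10), $\|z\|<1$. Call $j$ *good* if $\|Z_j-\lambda z\|\le\sqrt\lambda$. Uniformly over good sites,
$$\pi_h\Lambda_{jh}=N^{\|z\|^2-1+\sigma_h^2-\|z-h\|^2+o(1)}.$$
The limiting exponent is at most $\sigma_h^2-(1-\|h\|)^2$, which is negative. So $1+U_j\le2$ at good sites for large $n$.

Given $Y$, the labels are independent. Put $\eta=\frac12\min_h(\sigma_h^2-\|z-h\|^2)>0$. For large $n$, each allowed label at a good site has posterior probability
$$\frac{\pi_h\Lambda_{jh}}{1+U_j}\ge N^{\|z\|^2-1+\eta}.$$

*Conclusion.* Under $\mathbb P_f$, sites are good independently, each with probability at least $N^{-\|z\|^2-o(1)}$. If $z=0$, all but $o_P(|J|)$ sites are good.

Let $B_n$ be either event in the lemma. Outside an event of probability $o(1)$, on $B_n$ at least $N^{1-\|z\|^2-\eta/2}$ good sites are missed. The posterior probability that the band contains $g$ is then at most $\exp(-N^{\eta/2})$. Averaging the honesty condition over the prior gives
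$$1-\alpha\le1-\bar{\mathbb P}(B_n)+o(1)=1-\mathbb P_f(B_n)+o(1).\qquad∎$$

To apply the lemma, we need allowed perturbations. Let $t\in K$ and $\eta\in(0,1)$. Since $L(t)>0$, the function $f-(1-\eta)q_t$ has the shape near $t$. If $h\in\mathcal A((1-\eta)q_t)$, then $(1-\eta)q_t+h_j$ also has the shape. Consequently, there is a neighbourhood of $t$ in which every fixed bounded, compactly supported $h\in\mathcal A((1-\eta)q_t)$ is allowed at all sites, for large $n$.

**Part (b).** Choose $t$ in the interior of $K$, and let $J$ consist of the sites in a small neighbourhood of $t$. Take
$$h=\pm(1-\eta)S_t\xi^\pm_{\omega^\pm},\qquad\mathcal H=\{h\},\qquad z=h.$$
Then (10) holds, and $\pm h_j(j)=(1-\eta)\Delta^\pm L(t)\rho_n$. For $\eta$ and the neighbourhood small enough, failure of (b) implies that every site is missed at its centre. Apply Lemma 9.

**Part (c).** Choose $t$ and $J$ in the same way. Apply $S_t$ to a pair from Lemma 5, obtaining $h^\pm$ with
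$$\kappa\big(h^+(0)-h^-(0)\big)>\Delta^*L(t)-\varepsilon/2.$$
Put $s^\pm=s(\|h^\pm\|)$ and take
$$\mathcal H=\{h^+,h^-\},\qquad z=\frac{s^-h^++s^+h^-}{s^++s^-}.$$
Strict compatibility gives (10). If (c) fails and the neighbourhood is small enough, then at every site $j$ the band is too narrow to contain both values $f(j)+h_j^\pm(j)$. Apply Lemma 9.

**Part (a).** We may assume that $K$ has measure greater than $\varepsilon$. Choose $\eta\in(0,1)$ with $\eta\Delta^\pm\max_KL<\varepsilon/3$. For $t\in K$ put
$$k_t^\pm=\pm(1-\eta)S_t\xi^\pm_{2^{-\gamma}\omega^\pm}.$$
These functions have norm $(1-\eta)/2$. So they and their translates satisfy (10) with $z=0$. Each satisfies
$$\pm\kappa k_t^\pm>2^{-\gamma}\Delta^\pm L(t)-2\varepsilon/3\tag{11}$$
on some open ball inside its support.

Cover $K$ by finitely many open sets $O_t$. Choose each so that $\Delta^\pm|L-L(t)|<\varepsilon/3$ on it, and so that its closure lies in the neighbourhood where translates of $k_t^\pm$ are allowed. Choose an integer $R$ such that the finitely many $k_t^\pm$ involved are supported in $C_R$.

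Take $M$ so large that, for large $n$, the inner cubes $j+bC_{M-2R-1}$, $j\in2Mb\mathbb Z^d$, cover $K$ up to measure $\varepsilon/2$. By compactness, each $k_t^\pm$ has finitely many translates, supported in $C_{M-1}$, whose translated balls from (11) cover $C_{M-2R-1}$. Let $\mathcal H$ consist of all these translates. Let $J$ consist of the sites whose blocks meet $K$.

If an inner cube contains a point of $K$ where one of the inequalities in (a) fails, then its site is missed, by (11). So if the failure set has measure greater than $\varepsilon$, at least $(\varepsilon/2)(2Mb)^{-d}\ge\varepsilon|J|/2$ sites are missed. The second part of Lemma 9 finishes the proof. ∎

## 7. A closed-form band

The factor $2^{-\gamma}$ can also be obtained from a reflection of the noise.

**Lemma 10 (midpoint bound).** Let $X_t=\theta_t+Z_t$ on a compact cube. Suppose that $\theta$ is continuous and that $Z$ is a continuous centred Gaussian process with variances at most $\sigma^2$. For $x\ge0$, with probability at least $1-e^{-x^2/2}$,
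$$\theta_t\le\tfrac12\big(X_t+\max_{t'}X_{t'}\big)+\sigma x\qquad\text{for all }t.$$

*Proof.* The functional $F(Z)=\max(\theta-Z)-\max(\theta+Z)$ is odd, so it has mean zero. It is $2$-Lipschitz in the sup norm. Gaussian concentration gives $F\le2\sigma x$ with the stated probability. Finally, $\theta_t-Z_t=2\theta_t-X_t$. ∎

For a kernel $\psi$ put
$$Y_t(\psi)=n^{-1/2}b^{-d}\int\psi\big((x-t)/b\big)\,dY(x).$$
Its mean is $\langle\psi,f(t+b\,\cdot)\rangle$ and its standard deviation is $b^\beta\|\psi\|/\lambda$.

Consider the kernels $\psi=\xi^\pm(B\,\cdot)/\int\xi^\pm(B\,\cdot)$. Here $B$ is a rational matrix, positive diagonal if $\beta=1$ and invertible if $\beta=2$. For $M$ with $\operatorname{supp}\psi\subset C_M$, put
$$\psi_0=\Pi_{P_M}\psi,\qquad\psi_1=\psi-\psi_0.$$

Enumerate all choices of the sign, $B$, $M$ and a closed rational cube $Q\subset\Omega$. For the $i$-th choice let $\delta_i=\alpha2^{-i-1}$. Whenever $i\le n$ and $Q+bC_M\subset\Omega$, impose for $t\in Q$ the bound
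$$\pm f(t)\le\pm Y_t(\psi_0)+c_i+\frac{\pm Y_t(\psi_1)+\max_{t'\in Q}\big(\pm Y_{t'}(\psi_1)\big)}2+\frac{b^\beta\|\psi_1\|}\lambda\sqrt{2\log(1/\delta_i)}.\tag{12}$$
Here $c_i$ is the $(1-\delta_i)$-quantile of $\max_Q|Y_t(\psi_0)|$ under $f=0$. At each point, use the best resulting upper and lower bounds.

**Theorem 11.** This band is honest for every $n$ and satisfies (a) and (b) of Theorem 1.

*Proof.* By (2), $\pm f(t)\le\pm\mathbb E_fY_t(\psi)$. By Lemma 10 and the choice of $c_i$, the $i$-th bound fails somewhere on $Q$ with probability at most $2\delta_i$. Summing over $i$ gives honesty.

Each $\varphi\in\{\psi_0,\psi_1\}$ is bounded, compactly supported and of bounded variation. So $\|\varphi(\cdot+y)-\varphi\|^2\le C|y|$. Apply Dudley's entropy bound and Gaussian concentration on each of $O(b^{-d})$ cubes of side $b$. A union bound then gives
$$\max_Q|Y_t(\varphi)-\mathbb E_fY_t(\varphi)|\le b^\beta(\|\varphi\|+o_P(1)).$$
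In particular $c_i\le b^\beta(\|\psi_0\|+o(1))$. At a fixed $t$, the noise is $o_P(b^\beta)$.

Suppose that $f$ is $C^\beta$ near $Q$. Uniformly on $Q$,
$$\mathbb E_fY_t(\psi_1)=o(b^\beta),\qquad\mathbb E_fY_t(\psi)=f(t)+b^\beta\big(\langle\psi,q_t\rangle+o(1)\big).$$
The first identity uses the vanishing moments of $\psi_1$. The second uses the evenness of $\psi$ when $\beta=2$. Therefore (12) gives
$$e^\pm(t)/\kappa\le\pm\langle\psi,q_t\rangle+c\|\psi\|+2\|\psi_0\|+o_P(1).\tag{13}$$
This holds with $c=1/2$ at a fixed $t$, and with $c=1$ uniformly on $Q$.

If $L(t)>0$, take $\psi$ proportional to $S_t\xi^\pm_{c^\gamma\omega^\pm}$, a function of norm $c$. The equality case of (2) gives
$$\pm\langle\psi,q_t\rangle+c\|\psi\|=c^\gamma\omega^\pm L(t).$$
If $L(t)=0$, use the kernel belonging to $q_t+\varepsilon q$. Since $\pm\langle\psi,q\rangle\ge0$ by (2), the left side can then be made arbitrarily small.

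The left side is continuous in $(B,t)$, so rational $B$ suffice. Also $\|\psi_0\|\to0$ as $M\to\infty$. Thus (13) with $c=1/2$ proves (a). Covering $K$ by finitely many small cubes and using (13) with $c=1$ proves (b). ∎
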